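# On the depth of multiple polylogarithms: a short proof of Rudenko's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudenko proved a conjecture of Goncharov: modulo products, a multiple polylogarithm of weight $n$ reduces to depth at most $\lfloor n/2\rfloor$. We derive this theorem from the differential equation for iterated integrals, applied to arguments that are linear functions of one variable. A single insertion step replaces the quadrangulation formula and the Hopf algebras used to prove it. The argument applies to functions and their special values, and also to formal, Hodge and motivic polylogarithms.

## 1. Introduction

### 1.1. Weight and depth

The multiple polylogarithm of weight $n=n_1+\dots+n_k$ and depth $k$ is the analytic continuation of the series
$$
\mathrm{Li}_{n_1,\dots,n_k}(a_1,\dots,a_k)=\sum_{0<m_1<\dots<m_k}\frac{a_1^{m_1}\cdots a_k^{m_k}}{m_1^{n_1}\cdots m_k^{n_k}}.
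$$
One can often lower the depth by allowing rational functions as arguments. The first instance is the classical identity
$$
\mathrm{Li}_{1,1}(a_1,a_2)=\mathrm{Li}_2\Big(\frac{a_1a_2-a_2}{1-a_2}\Big)-\mathrm{Li}_2\Big(\frac{a_2}{a_2-1}\Big)-\mathrm{Li}_2(a_1a_2).
$$
The depth conjecture of Goncharov [Gon01, Conjecture 7.6] predicts, among other things, that depth above half the weight is never needed. Rudenko proved this in [Rud20, Theorem 1.1]. We give a new proof.

**Theorem 1.1.** *Every multiple polylogarithm $\mathrm{Li}_{n_1,\dots,n_k}(a_1,\dots,a_k)$ of weight $n\ge2$ is a $\mathbb Q$-linear combination of multiple polylogarithms of weight $n$ and depth at most $\lfloor n/2\rfloor$ and of products of multiple polylogarithms of lower weight. All arguments can be taken in $\mathbb Q(a_1,\dots,a_k)$. This holds both for the multivalued function and for each of its values.*

Rudenko establishes the reduction for framed mixed Hodge–Tate structures. We recover that version through the Lie coalgebra $\mathcal L^{\mathrm f}(F)$ of formal multiple polylogarithms defined in [CMRR24].

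**Theorem 1.2.** *For an infinite field $F$ and $n\geq2$, the space $\mathcal L^{\mathrm f}_n(F)$ is spanned by multiple polylogarithms of depth at most $\lfloor n/2\rfloor$. Consequently, the same reduction modulo products holds for Hodge multiple polylogarithms with arbitrary complex arguments, and for motivic multiple polylogarithms over a number field.*

Reductions in small weights are discussed in [Cha17] and [CGR20]. For arbitrary weight, the only earlier proof we know is Rudenko's. The later papers [MR22] and [CRR25] quote the result from his work.

### 1.2. Iterated integrals with linear arguments

Let $\ell_1,\dots,\ell_{r+1}$ be polynomials of degree at most one in a variable $s$. For every $k$, the iterated integral
$$
\mathrm I(0;\underbrace{0,\dots,0}_k,\ell_1,\dots,\ell_r;\ell_{r+1})\tag{1.1}
$$
has depth at most $r$ modulo products. Differentiating it repeatedly in $s$ gives its symbol, a combination of words in the forms $e_a=d\log(s-a)$. We add up these symbols over all $k$.

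Put $e_b^*=1+e_b+e_b^2+\cdots$. Our main step, Lemma 3.1, shows that multiplying such a sum by $e_ae_b^*$ costs only one more linear function. Therefore, for distinct points $a_i,b_i$, the series
$$
e_{b_0}^*\,e_{a_1}e_{b_1}^*\cdots e_{a_d}e_{b_d}^*\tag{1.2}
$$
comes from integrals of depth at most $d$. It involves $2d+1$ free points, which explains the factor of two in the theorem. An alternating sum of such series isolates a generic iterated integral of weight $2d$ or $2d+1$, and every other one is a limit of these.

### 1.3. On the relation to quadrangular polylogarithms

Rudenko's proof has two parts. The shorter one expresses correlators through quadrangular polylogarithms by inclusion–exclusion [Rud20, §5.4]. The main one is the quadrangulation formula, which bounds the depth of these functions. It rests on a coaction on a quasi-shuffle algebra, the Hopf algebra of rooted trees, and a computation of the cobracket of quadrangular polylogarithms [Rud20, §§3–5].

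We borrow three ideas from that paper: summing over the number of initial zeros, alternating repeatable and non-repeatable letters as in (1.2), and inclusion–exclusion. We use none of its results. The new ingredient is Lemma 3.1, which takes the place of the whole main part. It gives a recursive reduction. We do not reprove the closed formula over quadrangulations or the results on volumes of orthoschemes.

### 1.4. Contents

In §2 we recall standard material on iterated integrals. In §3, which is purely algebraic, we prove the insertion lemma. Theorem 1.1 follows in §4. In §5 we check the lemmas of §2 for formal polylogarithms and obtain Theorem 1.2. The proof of Theorem 1.1 does not depend on §5.

## 2. Iterated integrals

### 2.1. Working modulo products

Let $F$ be a subfield of $\mathbb C$, and let $K$ be $F$ or $F(u)$. For $x_0,\dots,x_{n+1}\in K$ put
$$
\mathrm I(x_0;x_1,\dots,x_n;x_{n+1})=\int_{x_0}^{x_{n+1}}\frac{dt}{t-x_1}\circ\dots\circ\frac{dt}{t-x_n},
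$$
where the leftmost form is integrated first. Any path is allowed, and divergent integrals are regularized in the usual way, with tangent vectors $\pm1$. Over $F(u)$, these integrals are germs of functions of a small real $u>0$, with the path depending continuously on $u$.

We call $n$ the *weight* and $x_1,\dots,x_n$ the *letters*. We also write $\mathrm I(x_0;w;x_{n+1})$ for the word $w=e_{x_1}\cdots e_{x_n}$, and extend this notation linearly in $w$. If $0^m$ denotes a string of $m$ zeros, then
$$
\mathrm{Li}_{n_1,\dots,n_k}(a_1,\dots,a_k)=(-1)^k\,\mathrm I(0;c_1,0^{n_1-1},\dots,c_k,0^{n_k-1};1),\qquad c_i=(a_i\cdots a_k)^{-1}.\tag{2.1}
$$

In weight $n\geq2$, the sign $\equiv$ means equality modulo the $\mathbb Q$-span of *products* of two or more integrals over $K$, of positive weights adding up to $n$. Logarithms have weight one. So does $2\pi i$, which is a difference of two branches of $\mathrm{Li}_1$.

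We use the following classical properties; see [Che77], [Gon01, §2] and [Pan15, §2].

**(a) Path composition.** Modulo products, $\mathrm I(x;w;y)$ does not depend on the path, and $\mathrm I(x;w;z)\equiv\mathrm I(x;w;y)+\mathrm I(y;w;z)$.

**(b) Affine invariance.** Modulo products, an integral is unchanged when an invertible affine map over $K$ is applied to all its arguments.

**(c) Shuffle relation.** If $w$ is a shuffle product of nonempty words, then $\mathrm I(x;w;y)\equiv0$. In particular this holds when all letters of $w$ are equal.

**(d) Differential equation.** Let $x=(x_0,\dots,x_{n+1})$ vary so that any two entries are either always equal or always distinct. Let $\partial_ix$ be $x$ with $x_i$ deleted. With the convention $d\log0=0$, in every weight $n\ge1$ we have
$$
d\,\mathrm I(x)=\sum_{i=1}^n\mathrm I(\partial_ix)\,\big(d\log(x_{i+1}-x_i)-d\log(x_i-x_{i-1})\big).\tag{2.2}
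$$

Property (c) has a well-known consequence.

**(c′)** Let $A$ and $B$ be disjoint sets, and suppose that $w$ has a letter outside $A$ and a letter outside $B$. Modulo shuffle products, $w$ is a combination of permutations of $w$ that neither begin in $A$ nor end in $B$.

Indeed, write $w=\alpha v\beta$, where $\alpha$ is the longest prefix with letters in $A$ and $\beta$ is the longest suffix with letters in $B$. If $w\ne v$, at least two of these three words are nonempty. Their shuffle product is $w$ plus permutations of $w$ with smaller $|\alpha|+|\beta|$, so induction applies.

In a fixed weight $n\geq 2$, let $\mathcal D_d(K)$ be the $\mathbb Q$-span of the products and of the integrals with at most $d$ nonzero letters.

**Lemma 2.1.** *Modulo products, $\mathcal D_d(K)$ is spanned by integrals $\mathrm I(0;x_1,\dots,x_n;1)$ with $x_1\ne0$, $x_n\ne1$ and at most $d$ nonzero letters. Up to sign, these are multiple polylogarithms of depth at most $d$ with arguments in $K^\times$.*

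*Proof.* By (a) and (b) we may assume that the endpoints are $0$ and $1$. Discard words whose letters are all equal, and apply (c′) with $A=\{0\}$ and $B=\{1\}$. The last claim is (2.1). ∎

Taking $d=n$ and using induction on $n$, we see that every iterated integral is a polynomial in multiple polylogarithms. So products in our sense are combinations of products in the sense of Theorem 1.1.

### 2.2. Symbols

The next definitions make sense over any field $K$. Consider noncommuting variables $e_a$ for $a\in K$, and put $e_\infty=0$. A *linear function* is an element of $K+Ks$. For a linear function $\ell$, put $[\ell]=e_a$ if $\ell$ has degree one and root $a$, and $[\ell]=0$ if $\ell$ is a constant, possibly zero. Thus $[\ell]$ stands for $d\log\ell$.

The *symbol* of a sequence $x=(x_0,\dots,x_{n+1})$ of linear functions is defined by $\sigma(x_0,x_1)=1$ and
$$
\sigma(x)=\sum_{i=1}^n\sigma(\partial_ix)\,\omega_i(x),\qquad\omega_i(x)=[x_{i+1}-x_i]-[x_i-x_{i-1}].\tag{2.3}
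$$
Call $p\in K$ *regular* for $x$ if $x_i(p)\ne x_j(p)$ whenever $x_i\neq x_j$. All but finitely many points are regular.

Now let $K$ be as in §2.1. The following lemma is the usual way of rewriting an iterated integral in terms of a parameter; compare [Bro09] and [Pan15, §2.4].

**Lemma 2.2.** *If $n\ge2$ and $p,q$ are regular for $x$, then*
$$
\mathrm I(p;\sigma(x);q)\equiv\mathrm I(x(q))-\mathrm I(x(p)).
$$

*Proof.* Integrate (2.2) in $s$, along a path from $p$ to $q$ avoiding the non-regular points:
$$
\mathrm I(x(q))=\mathrm I(x(p))+\sum_{i=1}^n\int_p^q\mathrm I(\partial_ix(s))\,\omega_i(x).
$$
Substitute the same formula into the integrand, and continue until no letters remain. A term in which $m$ letters have been deleted is an integral of weight $n-m$ evaluated at $s=p$, multiplied by an integral of weight $m$ from $p$ to $q$. The terms with $0<m<n$ are products. By (2.3), those with $m=n$ add up to $\mathrm I(p;\sigma(x);q)$. ∎

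### 2.3. Specialization

By (2.2) and induction on the weight, an iterated integral over $F(u)$ has the form $\sum_jg_j(u)\log^ju$. Here the sum is finite and the $g_j$ are uniquely determined functions, holomorphic at $0$. The *specialization* $\mathrm{Sp}$ sends this expression to $g_0(0)$. It is a ring homomorphism, and it equals the limit as $u\to0$ whenever a finite limit exists.

We need to know that specialization does not raise the depth. The proof is a version of the computation of regularized limits in [Pan15, §2], with a count of the nonzero letters.

**Lemma 2.3.** *Let $n\geq2$.*

1. *Suppose $x_i\in F(u)$ tends to $\bar x_i\in F\cup\{\infty\}$ as $u\to0$, with $\bar x_1\ne0$ and $\bar x_n\ne1$. Then $\mathrm{Sp}\,\mathrm I(0;x_1,\dots,x_n;1)\equiv\mathrm I(0;\bar x_1,\dots,\bar x_n;1)$. The right side is read as $0$ if some $\bar x_i=\infty$.*
2. *For every $d$ we have $\mathrm{Sp}\,\mathcal D_d(F(u))\subseteq\mathcal D_d(F)$.*

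*Proof.* In weight one, $\mathrm{Sp}$ takes a logarithm of a rational function to a logarithm of its leading coefficient at $0$. By induction on the weight we may therefore assume that $\mathrm{Sp}$ takes products to combinations of products. In particular, we are free to choose paths.

(1) Fix a path from $0$ to $1$ whose interior avoids $0$, $1$ and all the $\bar x_i$. Take it straight near its ends, in directions different from those along which any nonconstant $x_i(u)$ approaches $0$ or $1$. On this path, for small $u$, we have $|t-x_i(u)|\ge c\,|t-\bar x_i|$ with a constant $c>0$ if $\bar x_i$ is finite. If $\bar x_i=\infty$, then $1/(t-x_i(u))\to0$ uniformly. The resulting majorant is integrable because $\bar x_1\ne0$ and $\bar x_n\ne1$. Dominated convergence gives the claim.

(2) By (a) and (b) it suffices to treat $\mathrm I(0;w;1)$, where $w$ has at most $d$ nonzero letters. Let $A$ and $B$ be the sets of functions tending to $0$ and to $1$, respectively. If $w$ has a letter outside $A$ and a letter outside $B$, we are done by (c′) and (1).

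Suppose all letters $x_i$ lie in $A$. We may assume that they are not all zero. Let $\nu$ be their least order of vanishing, and choose $y\in\mathbb Q^\times u^\nu$ so that no $x_i/y$ tends to $1$. Split the path at $y$ and substitute $t\mapsto1/t$ in the second part. This gives
$$
\mathrm I(0;w;1)\equiv\mathrm I(0;w;y)+\mathrm I(0;w';1)-\mathrm I(0;w';1/y),
$$
where $w'$ is obtained from $w$ by $e_0\mapsto-e_0$ and $e_x\mapsto e_{1/x}-e_0$ for $x\neq0$. Rescale the three upper limits to $1$. The nonzero letters become $x_i/y$, $1/x_i$ and $y/x_i$, respectively, and each word has at most $d$ of them. Every resulting word is either $e_0^n$ or has a letter outside $A\cup B$, so the first case applies.

Finally, if all letters lie in $B$, then $d\ge n$ and the count of nonzero letters imposes no condition. The substitution $t\mapsto1-t$ reduces this case to the previous one. ∎

## 3. The insertion lemma

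### 3.1. Generating series

In this section $K$ is any infinite field. We work with formal series in the variables $e_a$, and write $e_b^*=(1-e_b)^{-1}$. For a sequence $\ell=(\ell_1,\dots,\ell_{r+1})$ of linear functions, let
$$
S(\ell)=\sum_{k\ge0}\sigma(0,0^k,\ell_1,\dots,\ell_{r+1})
$$
be the sum of the symbols of the integrals (1.1). Define $\omega_i(\ell)$ as in (2.3), with $\ell_0=0$.

When we apply (2.3), deleting one of the $k$ initial zero letters contributes nothing, except for the last one, which contributes the factor $[\ell_1]$. Hence, if $[\ell_1]=e_b$, then $S(\ell)=e_b^*$ for $r=0$, and
$$
S(\ell)=\sum_{i=1}^rS(\partial_i\ell)\,\omega_i(\ell)\,e_b^*\qquad\text{for }r\ge1.\tag{3.1}
$$

Fix $b_0\in K$. For $b\in K$, let $M_r(b)$ be the $\mathbb Q$-span of the series $S(\ell_1,\dots,\ell_{r+1})$ with $[\ell_1]=e_b$ and $\ell_{r+1}=s-b_0$.

### 3.2. Inserting a linear function

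**Lemma 3.1.** *Let $b,c\in K$ and $a\in K\cup\{\infty\}$, with $b\ne b_0$ and $a\ne c$. Then*
$$
M_r(c)\,(e_a-e_b)\,e_b^*\subseteq M_{r+1}(b).
$$

*Proof.* Take a generator $S(\ell)$ of $M_r(c)$. Define $j$ by the condition that $\ell_1,\dots,\ell_j$ vanish at $b$ and $\ell_{j+1}$ does not. Since $b\neq b_0$, we have $0\le j\le r$. We fix $r$ and $b$ and use descending induction on $j$, for all $a$ and $c$ at once. We may assume $a\ne b$.

Let $m$ be the multiple of $s-b$ that has the same value at $a$ as $\ell_{j+1}$, or the same slope if $a=\infty$. The difference $\ell_{j+1}-m$ does not vanish at $b$, so $[\ell_{j+1}-m]=e_a$. Insert $m$ before $\ell_{j+1}$:
$$
\ell'=(\ell_1,\dots,\ell_j,m,\ell_{j+1},\dots,\ell_{r+1}).
$$
We have $[\ell'_1]=e_b$. This is clear for $j\ge1$. For $j=0$ it holds because $[\ell_1]=e_c$ and $a\ne c$ force $m\ne0$. Thus $S(\ell')\in M_{r+1}(b)$.

Put $\theta_i=[\ell'_{i+1}-\ell'_i]-e_b$. Then $\omega_i(\ell')=\theta_i-\theta_{i-1}$, with $\theta_0=0$ and $\theta_{j+1}=e_a-e_b$. Since $\partial_{j+1}\ell'=\ell$, summation by parts gives
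$$
\sum_{i=1}^{j+1}S(\partial_i\ell')\,\omega_i(\ell')=S(\ell)(e_a-e_b)+\sum_{i=1}^j\big(S(\partial_i\ell')-S(\partial_{i+1}\ell')\big)\theta_i.
$$
Every term of the last sum vanishes. If $\ell'_i=\ell'_{i+1}$, then $\partial_i\ell'=\partial_{i+1}\ell'$. Otherwise $\ell'_{i+1}-\ell'_i$ is a nonzero multiple of $s-b$, and $\theta_i=0$. So (3.1), applied to $\ell'$, reads
$$
S(\ell)\,(e_a-e_b)\,e_b^*=S(\ell')-\sum_{i=j+2}^{r+1}S(\partial_i\ell')\,\omega_i(\ell')\,e_b^*.\tag{3.2}
$$

For $j=r$ the sum is empty and we are done. For $j<r$, each $S(\partial_i\ell')$ in the sum is a generator of $M_r(b)$ whose first $j+1$ entries vanish at $b$. Each $\omega_i(\ell')$ is a combination of elements $e_{a'}-e_b$ with $a'\in K\cup\{\infty\}$ and $a'\ne b$. By induction, the sum lies in $M_{r+1}(b)$. ∎

**Example 3.2.** Let $b_0,a_1,b_1,a_2,b_2$ be distinct, and put
$$
g=s-b_0,\quad h=g(a_1)\frac{s-b_1}{a_1-b_1},\quad m=h(a_2)\frac{s-b_2}{a_2-b_2},\quad m_i=g(a_i)\frac{s-b_2}{a_i-b_2}.
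$$
Formula (3.2) gives $e_{b_0}^*(e_{a_1}-e_{b_1})e_{b_1}^*=S(h,g)$, and then
$$
e_{b_0}^*(e_{a_1}-e_{b_1})e_{b_1}^*(e_{a_2}-e_{b_2})e_{b_2}^*=S(m,h,g)-S(m,m_1,g)+S(m,m_2,g).
$$
This identity underlies the reduction of weights four and five to depth two.

### 3.3. Symbols of depth at most half the weight

**Proposition 3.3.** *Let $n\geq2$ and $d=\lfloor n/2\rfloor$. For distinct $y_1,\dots,y_n,z_1,\dots,z_n\in K$, the element*
$$
W=(e_{y_1}-e_{z_1})\cdots(e_{y_n}-e_{z_n})
$$
*is a $\mathbb Q$-linear combination of symbols $\sigma(0,0^{n-d},\ell_1,\dots,\ell_{d+1})$.*

*Proof.* We have $e_a=(e_a-e_b)-(e_\infty-e_b)$. So Lemma 3.1 gives $M_r(c)\,e_ae_b^*\subseteq M_{r+1}(b)$ for $a\ne c$ and $b\ne b_0$. Starting from $e_{b_0}^*\in M_0(b_0)$, we obtain
$$
e_{b_0}^*\,e_{a_1}e_{b_1}^*\cdots e_{a_d}e_{b_d}^*\in M_d(b_d)\tag{3.3}
$$
for any distinct $b_0,a_1,b_1,\dots,a_d,b_d\in K$.

For $n=2d+1$, consider the product
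$$
(e_{y_1}^*-e_{z_1}^*)(e_{y_2}-e_{z_2})(e_{y_3}^*-e_{z_3}^*)\cdots(e_{y_n}^*-e_{z_n}^*).
$$
For $n=2d$, choose one more point $b_0$ and consider
$$
e_{b_0}^*\,(e_{y_1}-e_{z_1})(e_{y_2}^*-e_{z_2}^*)\cdots(e_{y_n}^*-e_{z_n}^*).
$$
In both cases, starred and unstarred factors alternate. The product expands into series of the form (3.3), so it is a combination of series $S(\ell_1,\dots,\ell_{d+1})$. Since $e_y^*-e_z^*$ begins with $e_y-e_z$, the component of degree $n$ of the product is $W$. ∎

## 4. Depth reduction

**Proposition 4.1.** *Every iterated integral of weight $n\ge2$ over $F$ lies in $\mathcal D_d(F)$, where $d=\lfloor n/2\rfloor$.*

*Proof.* By Lemma 2.1, it suffices to treat $\mathrm I(0;x_1,\dots,x_n;1)$ with $x_1\ne0$ and $x_n\ne1$. Apply Proposition 3.3 over $K=F(u)$ to the distinct points
$$
y_i=x_i+u^i,\qquad z_i=u^{-i}.
$$
It writes $W$ as a combination of symbols of finitely many sequences, each with at most $d$ nonzero letters. For large $N$, the points $p=u^N$ and $q=1+u^N$ are regular for all these sequences. Lemma 2.2 then gives
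$$
\mathrm I(p;W;q)\in\mathcal D_d(F(u)).
$$
Translate all arguments by $-u^N$ and expand $W$ into $2^n$ words. In each word the $i$-th letter tends to $x_i$ or to $\infty$, and only $e_{y_1}\cdots e_{y_n}$ has no letter tending to $\infty$. By the two parts of Lemma 2.3,
$$
\mathrm I(0;x_1,\dots,x_n;1)\equiv\mathrm{Sp}\,\mathrm I(p;W;q)\in\mathcal D_d(F).\qquad∎
$$

*Proof of Theorem 1.1.* For an individual value, apply Proposition 4.1 and Lemma 2.1 with $F=\mathbb Q(a_1,\dots,a_k)$.

To pass to functions, consider the points $a$ of the unit polydisc whose coordinates are algebraically independent over $\mathbb Q$. They form a set of full measure. At such a point, the arguments in our identity are values of rational functions over $\mathbb Q$, and every algebraic relation over $\mathbb Q$ among these values holds identically. So the chosen branches are holomorphic on some ball in the polydisc that contains $a$ and has rational centre and radius.

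There are only countably many choices of an expression, a ball and branches. One of the identities therefore holds on a set of positive measure, and hence on its whole ball. Analytic continuation finishes the proof. ∎

## 5. Formal, Hodge and motivic polylogarithms

### 5.1. The formal Lie coalgebra

For an infinite field $F$, the paper [CMRR24] constructs a graded commutative Hopf algebra $\mathcal H^{\mathrm f}(F)$ with Lie coalgebra of indecomposables $(\mathcal L^{\mathrm f}(F),\delta)$. We use the following basic facts from it.

**(F1)** The space $\mathcal L_n^{\mathrm f}(F)$ is spanned by correlators $\mathrm{Cor}(x_0,\dots,x_n)$. They are cyclically symmetric, are affine invariant for $n\ge2$, and vanish when all entries are equal. We have $\mathcal L_1^{\mathrm f}(F)=F^\times\otimes\mathbb Q$ and $\mathrm{Cor}(x_0,x_1)=\log(x_1-x_0)$, with $\log0=0$. The cobracket of $\mathrm{Cor}(x)$ involves only correlators of subsequences of $x$. Its component of weight $(n-1,1)$ is
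$$
\sum_{i\in\mathbb Z/(n+1)}\mathrm{Cor}(\partial_ix)\otimes\big(\log(x_{i+1}-x_i)-\log(x_i-x_{i-1})\big).
$$

**(F2)** There are iterated integrals $\mathrm I(x)\in\mathcal H^{\mathrm f}_n(F)$ with Goncharov's coproduct. Its component of weight $(n-1,1)$ is (2.2) with $\otimes\log$ in place of $d\log$. In $\mathcal L^{\mathrm f}(F)$ they satisfy (2.1), the shuffle relation, and
$$
\mathrm I(x_0;x_1,\dots,x_n;x_{n+1})=\mathrm{Cor}(x_1,\dots,x_{n+1})-\mathrm{Cor}(x_0,\dots,x_n).\tag{5.1}
$$

**(F3)** For $a\in F$ there is a morphism of Lie coalgebras $\mathrm{Sp}_a\colon\mathcal L^{\mathrm f}(F(s))\to\mathcal L^{\mathrm f}(F)$. It evaluates the entries of a correlator at $a$ whenever their values are finite and not all equal.

**(F4)** An element of $\mathcal L_n^{\mathrm f}(F(s))$ with $n\ge2$ and zero cobracket is *constant*, that is, it lies in the subspace $\mathcal L^{\mathrm f}_n(F)$.

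**(F5)** There are realization homomorphisms taking formal polylogarithms to Hodge polylogarithms when $F\subseteq\mathbb C$, and to motivic ones when $F$ is a number field.

We now read $\equiv$ as equality in $\mathcal L^{\mathrm f}$, and $\mathrm{Sp}$ as $\mathrm{Sp}_0$. Properties (a)–(c), and hence Lemma 2.1, follow from (F1) and (F2). It remains to check Lemmas 2.2 and 2.3.

### 5.2. Specialization

*Proof of Lemma 2.3 in $\mathcal L^{\mathrm f}$.* (1) If all $\bar x_i$ are finite, apply (F3) to (5.1). Otherwise multiply the entries of both correlators by $u^\nu$, where $\nu$ is the largest order of a pole. Both endpoints now specialize to $0$, and the two correlators cancel by cyclic symmetry.

(2) The space $\mathcal D_d$ is the span of the correlators with at most $d+1$ nonzero entries. One inclusion is (5.1). For the other, rotate a nonzero entry to the end, write
$$
\mathrm{Cor}(x_1,\dots,x_{n+1})=\mathrm I(0;x_1,\dots,x_n;x_{n+1})+\mathrm{Cor}(0,x_1,\dots,x_n),
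$$
and use induction on the number of nonzero entries. In particular $\mathcal D_n=\mathcal L^{\mathrm f}_n$, so we may assume $d<n$.

A nonzero correlator of this kind then has a zero entry. After rescaling by a power of $u$, its entries are finite and not all zero at $u=0$. By (F3) it specializes entry by entry, and its zero entries stay zero. ∎

### 5.3. Symbols

We need the formal counterpart of the fact that a function with zero derivative is constant. The argument imitates the familiar splitting of the fundamental group of a punctured line into geometric and arithmetic parts.

Let $K$ be an infinite field. Let $\mathcal A\subseteq\mathcal L^{\mathrm f}(K(s))$ be the Lie subcoalgebra spanned by correlators of linear functions. For $a\in K$, let $\nu_a$ be the functional given by the order at $s=a$ in weight one and by zero in other weights. Let $\mathfrak n$ be the Lie subalgebra generated by the $\nu_a$ in the graded dual of $\mathcal A$. It acts on $\mathcal A$ by the coadjoint action $\xi\cdot f=(1\otimes\xi)\delta f$.

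**Lemma 5.1.** *An element $f\in\mathcal A_n$ orthogonal to $\mathfrak n$ is constant.*

*Proof.* This is clear for $n=1$. Let $n\ge2$. We first show that $\mathrm{Sp}_a(\nu_a\cdot g)=0$ for every generator $g=\mathrm{Cor}(x_0,\dots,x_n)$ of $\mathcal A_n$. If all the $x_i(a)$ are equal, then $g$ is constant by affine invariance, and $\nu_a\cdot g=0$. Otherwise use (F1):
$$
\nu_a\cdot g=\sum_i\nu_a\big(\log(x_{i+1}-x_i)\big)\,\big(\mathrm{Cor}(\partial_ix)-\mathrm{Cor}(\partial_{i+1}x)\big).
$$
A coefficient is nonzero only if $x_i(a)=x_{i+1}(a)$. In that case the two correlators have the same specialization by (F3).

Now argue by induction on $n$. The element $\nu_a\cdot f$ is orthogonal to $\mathfrak n$, so it is constant. It therefore equals its specialization at $a$, which is zero. Thus $\mathfrak n\cdot f=0$, that is, $\delta f\in\mathcal A\otimes\mathfrak n^\perp$. By induction and antisymmetry, $\delta f\in\mathcal L^{\mathrm f}(K)^{\otimes2}$. Hence $\delta(f-\mathrm{Sp}_0f)=0$, and (F4) shows that $f$ is constant. ∎

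*Proof of Lemma 2.2 in $\mathcal L^{\mathrm f}$.* Put $f=\mathrm I(x)-\mathrm I(p;\sigma(x);s)\in\mathcal H^{\mathrm f}_n(K(s))$. By (F2), the convolution product $\nu_{a_1}\cdots\nu_{a_n}$ sends an iterated integral of linear functions to the coefficient of $e_{a_1}\cdots e_{a_n}$ in its symbol. By (2.3), $\sigma(p,a_1,\dots,a_n,s)=e_{a_1}\cdots e_{a_n}$. So all these convolution products vanish on $f$.

Brackets in $\mathfrak n$ are commutators for convolution, so the image of $f$ in $\mathcal A$ is orthogonal to $\mathfrak n$. By Lemma 5.1, $\mathrm{Sp}_qf=\mathrm{Sp}_pf$. At regular points specialization is evaluation, and this is the required identity. ∎

*Proof of Theorem 1.2.* The proof of Proposition 4.1 uses only property (b), Lemmas 2.1–2.3 and Proposition 3.3. It therefore shows that $\mathcal L^{\mathrm f}_n(F)=\mathcal D_n(F)=\mathcal D_{\lfloor n/2\rfloor}(F)$. Lemma 2.1 gives the first statement, and (F5) gives the others. ∎
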